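\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\wt}{\widetilde}

\begin{document}

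\title[Twisted wavefront sets]{On the twisted wavefront sets of self-dual representations of general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the wavefront partition of the twisted character of every irreducible self-dual representation $\pi$ of $\GL_N(F)$, for every $p$-adic field $F$. At the standard involution, it is the symplectic or orthogonal collapse of the wavefront partition of $\pi$. For representations of Arthur type, this proves the strong form of the conjecture of Liu and Shahidi on bitorsor representations, and makes their main theorem on Jiang's conjecture unconditional. The leading twisted coefficients are shown to be nonzero by a parity argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, where $p$ is any prime. Let $V$ be an $F$-vector space of dimension $N$, and put $G=\GL(V)$ and $\fg=\mathrm{End}(V)$. Partitions are ordered by dominance. For an irreducible smooth complex representation $\pi$ of $G$, the nilpotent orbits in the local character expansion of $\pi$ have a largest Jordan type. It is called the wavefront partition of $\pi$, and we denote it by $\lambda=\lambda(\pi)$.

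Let $\epsilon=\pm1$, and let $b$ be a non-degenerate $\epsilon$-symmetric bilinear form on $V$, with adjoint $X\mapsto X^*$. Put
\[
\theta_b(g)=(g^*)^{-1},\qquad \fg_b=\{X\in\fg: X^*=-X\}.
\]
If $\pi$ is self-dual, there is an operator $A_b$, unique up to sign, such that $A_b\pi(g)=\pi(\theta_b(g))A_b$ and $A_b^2=1$. By Clozel (\cite{Clo87}), the distribution $f\mapsto\tr(\pi(f)A_b)$ is a locally integrable function $\Theta_{\pi,b}$, and for small regular $X\in\fg_b$,
\begin{equation}\label{expansion}
\Theta_{\pi,b}(\exp X)=\sum_{\cO}c_{\cO}(\pi,b)\,\widehat\Omega_{\cO}(X).
\end{equation}
Here $\cO$ runs over the nilpotent orbits of the isometry group of $b$ in $\fg_b$, and $\Omega_\cO$ is a positive invariant measure on $\cO$. Let $\fp(\pi,b)$ be the set of Jordan types of the orbits with $c_\cO(\pi,b)\ne0$, and let $\fp^{\max}(\pi,b)$ be its set of maximal elements. These sets depend only on the similarity class of $b$. They consist of \emph{$\epsilon$-partitions}, that is, orthogonal partitions if $\epsilon=1$ and symplectic partitions if $\epsilon=-1$. The largest $\epsilon$-partition $\le\lambda$ is the \emph{collapse} $\lambda_\epsilon$.

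We call $b$ \emph{standard} if $N$ is even and $b$ is symplectic, or if $N$ is odd and $b$ is symmetric and split. Then $\theta_b$ is the involution used in \cite{Art13}. Let $\psi=\bigoplus_i\phi_i\otimes S_{m_i}\otimes S_{n_i}$ be a local Arthur parameter of a quasi-split group $\mathrm G_n=\Sp_{2n}$, $\SO_{2n+1}$ or $\SO_{2n}^\alpha$. Let $\underline p(\psi)$ be the partition in which the $i$-th summand contributes the part $n_i$ with multiplicity $m_i\dim\phi_i$. The self-dual representation $\pi_\psi$ of $\GL_N(F)$ attached to $\psi$ has $\lambda(\pi_\psi)=\underline p(\psi)^t$ (\cite[Theorem 1.1]{LS26}). In their work on Jiang's conjecture (\cite{Jia14}), Liu and Shahidi proposed the following.

\begin{conj}[{\cite[Conjecture 1.3]{LS26}}]\label{conj}
If $b$ is standard, then
\[
\fp^{\max}(\pi_\psi,b)=\{(\underline p(\psi)^t)_\epsilon\}.
\]
\end{conj}

Their main theorem (\cite[Theorem 1.9]{LS26}) concerns a weak form of this, \cite[Conjecture 1.2]{LS26}, which only bounds the dimensions of the orbits from above. They show that the weak form is equivalent to a dimension bound for the wavefront sets of members of local Arthur packets. They also show that it implies the enhanced Shahidi conjecture and several cases of Jiang's conjecture. Using Atobe and Ciubotaru (\cite{AC26}), they obtain the weak form for split $\mathrm G_n$ when $p>6n$ ($p>6n+3$ for $\SO_{2n+1}$).

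The closest results on the equality itself are those of Konno (\cite[Theorem 4.1]{Kon02}) and Varma (\cite{Var17}); see also \cite[Theorem 2.1]{AC26}. They apply when $\lambda$ is already an $\epsilon$-partition. In that case a leading coefficient is the trace of $A_b$ on a one-dimensional space of degenerate Whittaker functionals, so it is nonzero. When $\lambda\ne\lambda_\epsilon$, no element of $\fg_b$ has type $\lambda$, and this argument is not available. An early example of this situation, with $N=3$, was computed by Flicker and Kazhdan (\cite{FK88}).

Our main result treats all irreducible self-dual representations, whether or not they are of Arthur type or unitary.

\begin{thm}\label{main}
Let $\pi$ be an irreducible self-dual representation of $\GL_N(F)$, with wavefront partition $\lambda$.
\begin{enumerate}
\item For every $\epsilon$-symmetric $b$, all elements of $\fp(\pi,b)$ are $\le\lambda_\epsilon$.
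\item If $b$ is symplectic, then $\fp^{\max}(\pi,b)=\{\lambda_{-1}\}$.
\item For any $N$, there is a symmetric $b$ with $\fp^{\max}(\pi,b)=\{\lambda_{+1}\}$.
\item If $N$ is odd and $b$ is symmetric and split, then $\fp^{\max}(\pi,b)=\{\lambda_{+1}\}$.
\end{enumerate}
\end{thm}

Parts (2) and (3) follow from a finer statement on rational orbits, Theorem \ref{rational}. Taking $\pi=\pi_\psi$ in (2) and (4), we obtain the following.

\begin{cor}
Conjecture \ref{conj} holds for all $F$, all quasi-split $\mathrm G_n$ and all $\psi$. Hence the dimension bound in \cite[Theorem 1.9(1)]{LS26} and the conclusions of \cite[Theorem 1.9(3)]{LS26} hold with no hypothesis.
\end{cor}

\begin{rmk}\
\begin{enumerate}
\item Part (1) of Theorem \ref{main} is the easy part, and is proved by the method of \cite{How74, MW87, Kon02, Var17}. The new content is the nonvanishing in (2)--(4). We construct finite-dimensional subspaces of $\pi$, each stable under some $A_b$, whose dimensions have alternating sum $1$. If the coefficients of type $\lambda_\epsilon$ all vanished, each of these involutions would have trace zero, and all the dimensions would be even.
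\item The model for this construction is the growth of the spaces of oldforms for $\GL_2$, with their Atkin--Lehner involutions (\cite{Cas73}). We also use Howe's way of counting multiplicities (\cite{How74}), the slice of Mirkovi\'c and Vybornov (\cite{MV03}), and a compact version of root exchange (\cite{GRS11}).
\item Parts (1)--(3) do not use endoscopy. Part (4) uses \cite[Theorem 2.2.1(a)]{Art13} for tempered parameters. For the results on which that theorem rests, see \cite{AGIKMS, HD26}.
\item In (3), one cannot take every quasi-split $b$. The twisted character of an irreducible principal series $\chi\times\chi^{-1}$ of $\GL_2(F)$ is supported on bilinear forms with an isotropic vector, so it vanishes near an anisotropic $b$.
\item We do not compute the values of the leading coefficients. When $\lambda\ne\lambda_\epsilon$, we do not determine the full list of rational orbits of type $\lambda_\epsilon$ that occur.
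\end{enumerate}
\end{rmk}

In Section \ref{sec2}, we relate the two character expansions to compact open subgroups and prove Theorem \ref{main}(1). In Section \ref{sec3}, we attach a family of lattices to the collapse of $\lambda$. Section \ref{sec4} contains the dimension identity, and Section \ref{sec5} completes the proof of Theorem \ref{main}.

\section{Character expansions}\label{sec2}

In this section, we recall the untwisted expansion and derive two consequences of \eqref{expansion}. Let $\fo$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Let $\psi_F$ be an additive character that is trivial on $\fo$ but not on $\varpi^{-1}\fo$.

\subsection{The untwisted expansion}
Fix an integer $k$, called the \emph{level}. For a lattice $L\subset\fg$ and $Y\in\fg$, put
\[
L^\perp=\{Z\in\fg:\tr(ZL)\subset\varpi^k\fo\},\qquad
\chi_Y(1+X)=\psi_F(\varpi^{-k}\tr(YX)).
\]
Then
\begin{equation}\label{cocycle}
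\chi_Y((1+X)(1+X'))=\chi_Y(1+X)\,\chi_Y(1+X')\,\psi_F(\varpi^{-k}\tr(YXX')).
\end{equation}
We call $(L,Y)$ \emph{admissible} if $L$ consists of topologically nilpotent elements, $L^2\subset L$, and $\tr(YL^2)\subset\varpi^k\fo$. In this case $\chi_Y$ is a character of the compact open subgroup $1+L$, and the coset $Y+L^\perp$ is stable under conjugation by $1+L$. We write $\pi[L,Y]$ for the $\chi_Y$-eigenspace of $1+L$ in $\pi$.

For a partition $\nu$ of $N$, a \emph{$\nu$-flag} is a flag $0=V^0\subset V^1\subset\cdots$ in $V$ with $\dim V^i/V^{i-1}=(\nu^t)_i$. Let $\Sigma_\nu$ be the representation of $G$ on locally constant functions on the space of $\nu$-flags. Let $\cX_\nu\subset\fg$ be the closed set of nilpotent elements of type $\le\nu$.

\begin{thm}[\cite{How74}, {\cite[II.2]{MW87}}, \cite{Var14}; see also \cite{HV23}]\label{howe}
Let $\pi$ be irreducible, with wavefront partition $\lambda$. There are a compact open subgroup $K_\pi$ and integers $c_\nu$, with $c_\lambda=1$, such that $\pi=\sum_{\nu\le\lambda}c_\nu\Sigma_\nu$ as virtual representations of $K_\pi$.
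\end{thm}

\begin{lem}\label{count}
Let $(L,Y)$ be admissible with $1+L\subset K_\pi$, and put $E=(Y+L^\perp)\cap\cX_\lambda$.
\begin{enumerate}
\item If $E$ is empty, then $\pi[L,Y]=0$.
\item If $E$ is a single $(1+L)$-orbit of elements of type $\lambda$, then $\dim\pi[L,Y]=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The dimension of $\Sigma_\nu[L,Y]$ is the number of $(1+L)$-orbits of $\nu$-flags on whose stabilizer $\chi_Y$ is trivial. Given a flag, let $\mathfrak n=\{X:XV^i\subset V^{i-1}\text{ for all }i\}$. This is the annihilator of the algebra preserving the flag. So $\chi_Y$ is trivial on the stabilizer if and only if $Y+L^\perp$ meets $\mathfrak n$. We have $\mathfrak n\subset\cX_\nu$. Also, an element $X$ of type $\nu$ lies in $\mathfrak n$ for exactly one $\nu$-flag, namely $V^i=\ker X^i$. Both assertions now follow from Theorem \ref{howe}.
\end{proof}

\subsection{The twisted expansion}
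Let $\pi$ be self-dual, and let $\fq=\{Z\in\fg:Z^*=Z\}$. The decomposition $\fg=\fq\oplus\fg_b$ is orthogonal for the trace form. Fix lattices $\fq_0\subset\fq$ and $\fh_0\subset\fg_b$, and let $\fh_0^\vee\subset\fg_b$ be the dual of $\fh_0$. Near the origin of $\fq\times\fg_b$, the map
\[
\Phi(Z,X)=\exp Z\exp X\exp Z=1+2Z+X+\cdots
\]
is an analytic isomorphism whose Jacobian has constant absolute value. Since $\Theta_{\pi,b}(hgh^*)=\Theta_{\pi,b}(g)$, there is a constant $C>0$ such that, for $f$ supported near $1$,
\begin{equation}\label{descent}
\tr(\pi(f)A_b)=C\sum_\cO c_\cO(\pi,b)\,\Omega_\cO(\widehat{f_b}),\qquad
f_b(X)=\int f(\Phi(Z,X))\,dZ .
\end{equation}
Here $Z$ and $X$ range over fixed small lattices, and $\widehat{f_b}(Y)=\int f_b(X)\psi_F(\tr XY)\,dX$. Recall that each $\cO$ is stable under multiplication by nonzero squares.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\cO$ be maximal, for the closure order, among the orbits with nonzero coefficient, and let $e\in\cO$. It suffices to show that $e\in\cX_\lambda$.

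Take $c$ so large that $e+\varpi^c\fh_0^\vee$ meets no other orbit with nonzero coefficient. Put $L=2\fq_0\oplus\fh_0$. Take $l$ large compared with $c$, such that the level $k=l+c$ is even. Then $(\varpi^lL,e)$ is admissible. Let $f$ be $\chi_e^{-1}$ on $1+\varpi^lL$ and zero elsewhere.

We have $\Phi(Z,X)\in1+\varpi^lL$ exactly when $(Z,X)\in\varpi^l(\fq_0\times\fh_0)$, and then $\chi_e(\Phi(Z,X))=\psi_F(\varpi^{-k}\tr eX)$. Hence $\widehat{f_b}$ is a positive multiple of the characteristic function of $\varpi^{-k}(e+\varpi^c\fh_0^\vee)$. By \eqref{descent}, $\pi(f)\ne0$, so $\pi[\varpi^lL,e]\neq0$. By Lemma \ref{count}(1), $\cX_\lambda$ meets $e+(\varpi^lL)^\perp$. This coset depends only on $c$, and it shrinks to $e$ as $c\to\infty$. Thus $e\in\cX_\lambda$.
\end{proof}

\begin{lem}\label{vanish}
Let $e\in\fg_b$, and let $L\subset\fg$ be a lattice with $L^*=L$ and $\tr(eL^2)\subset\fo$. Suppose that $e$ lies in the closure of no orbit $\cO$ with $c_\cO(\pi,b)\ne0$. Then for large $l$, at level $k=2l$, the operator $A_b$ preserves $\pi[\varpi^lL,e]$ and has trace zero on it.
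\end{lem}

\begin{proof}
For large $l$, the pair $(\varpi^lL,e)$ is admissible and $K=1+\varpi^lL$ is $\theta_b$-stable. Since $e^*=-e$, we have
\[
\chi_e(\theta_b(1+X))=\chi_e(1+X^*)^{-1}=\chi_e(1+X)\qquad(1+X\in K).
\]
So $A_b$ preserves $\pi[\varpi^lL,e]$. Its trace there is a multiple of $\tr(\pi(f)A_b)$, where $f$ is $\chi_e^{-1}$ on $K$ and zero elsewhere.

Write $O(\varpi^j)$ for an element of $\varpi^jB$, where $B$ is a bounded set independent of $l$ and $c$. If $\Phi(Z,X)\in K$, then $Z,X=O(\varpi^l)$. For $Z,X=O(\varpi^l)$ and $X'\in\varpi^{l+c}\fh_0$ with $c\geq0$, we have
\[
\Phi(Z,X+X')=\Phi(Z,X)+X'+O(\varpi^{2l+c}).
\]
Therefore, for a fixed large $c$ and all large $l$,
\[
f_b(X+X')=f_b(X)\,\psi_F(-\varpi^{-2l}\tr eX')\qquad(X'\in\varpi^{l+c}\fh_0).
\]
Hence $\widehat{f_b}$ is supported in $\varpi^{-2l}(e+\varpi^{l-c}\fh_0^\vee)$. For large $l$, this set meets no orbit with nonzero coefficient. The lemma follows from \eqref{descent}.
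\end{proof}

\section{Nilpotent orbits and lattices}\label{sec3}

In this section, we fix $\epsilon$ (with $N$ even if $\epsilon=-1$) and a partition $\lambda$ of $N$. We write $\mu=\lambda_\epsilon=[\mu_1\cdots\mu_r]$ with $\mu_r>0$, and pad $\lambda$ with zeros to length $r$.

\subsection{The collapse}
Call an integer $k$ \emph{good} if $(-1)^{k-1}=\epsilon$, and \emph{bad} otherwise. The recipe of \cite[Section 6.3]{CM93} for $\mu$ can be stated as follows. List the positive bad parts of $\lambda$ in order. If their number is odd, which requires $\epsilon=1$, append a part $0$. Group the list into consecutive pairs $(\lambda_i,\lambda_{i'})$. Whenever $\lambda_i>\lambda_{i'}$, replace the pair by $(\lambda_i-1,\lambda_{i'}+1)$. The result is $\mu$.

For each pair that is changed, we call the interval $[i,i']$ a \emph{string}. On a string, all $\mu_j$ are good, and
\[
(\lambda_i,\dots,\lambda_{i'})=(\mu_i+1,\mu_{i+1},\dots,\mu_{i'-1},\mu_{i'}-1).
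\]
Outside the strings, $\lambda_j=\mu_j$. The bad parts of $\mu$ are the unchanged pairs $\mu_j=\mu_{j+1}$. Put
\[
\Gamma=\{j:\mu_j\text{ is good}\},\qquad
J=\{j:j\text{ lies in a string and is not its first index}\}.
\]
Then $J\subset\Gamma$, and $J$ is empty exactly when $\lambda=\mu$. For $j\in J$, let $j^\circ$ be the first index of its string.

\subsection{Forms and a grading}
Let $e\in\fg$ be nilpotent of type $\mu$. Write $V=\bigoplus_jV_j$, where $V_j$ has the basis $e^kv_j$, $0\le k<\mu_j$. For a subspace $\mathfrak a\subset\fg$, let $\mathfrak a(\fo)$ be the set of its elements with integral matrix in this basis.

Put $j'=j$ for $j\in\Gamma$, and $j'=j+1$ if $(j,j+1)$ is an unchanged pair. Define an $\epsilon$-symmetric form $b$ by
\[
b(e^kv_j,e^lv_{j'})=(-1)^k\delta_{k+l,\,\mu_j-1},
\]
all pairings not forced by symmetry being zero. In this section and the next, $*$ denotes the adjoint for this $b$. We have $e^*=-e$ and $\fg(\fo)^*=\fg(\fo)$.

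Let $T=(F^\times)^\Gamma$ act by the scalar $t_j$ on $V_j$ for $j\in\Gamma$, and trivially on the other $V_j$. Then $t^*=t$ and $te=et$ for $t\in T$. The form $b_t(v,w)=b(tv,w)$ is $\epsilon$-symmetric, with adjoint $X\mapsto t^{-1}X^*t$. Let $\cO_t$ be the orbit of $e$ in $\fg_{b_t}$. The isomorphism class of $(b_t,e)$ depends only on $t$ modulo squares. Every orbit of type $\mu$, for every $\epsilon$-symmetric form, arises in this way (\cite[I.6]{Wal01}).

Give $e^kv_j$ the weight $\mu_j-1-2k+\zeta_j$, where $\zeta_j=0$ for $j\in\Gamma$, and $(\zeta_j,\zeta_{j+1})=(1,-1)$ for an unchanged pair. All weights have the same parity, and $b$ pairs opposite weights. So $\fg$ has a $*$-stable grading by even integers, in which $e$ has degree $-2$. Let $\fg_-$ be the part of degree $\le0$ and $\fg_+$ the part of degree $\geq2$, and write $X=X_-+X_+$ accordingly. By degrees,
\begin{equation}\label{degrees}
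\tr(eXX')=\tr(eX_-X'_+)+\tr(eX_+X'_-).
\end{equation}

\subsection{A slice}
For $1\le i,j\le r$ and $0\le a<\min(\mu_i,\mu_j)$, we define two elements of $\fg$.
\begin{itemize}
\item $E_{ij,a}$ sends $e^{\mu_j-1}v_j$ to $e^av_i$ and kills the other basis vectors.
\item $\xi_{ij,a}$ commutes with $e$, sends $v_i$ to $e^{\mu_j-1-a}v_j$, and kills $v_{i'}$ for $i'\ne i$.
\end{itemize}
The $\xi_{ij,a}$ form a basis of the centralizer $\cC$ of $e$, over $F$ and also over the residue field. Let $S$ be the span of the $E_{ij,a}$. The two bases are dual under the trace form. For $y\in S$, we write $y_{ij,a}=\tr(y\xi_{ij,a})$ for its coordinates, and say that $y_{ij,a}$ lies in \emph{column $j$}. Put $z_j(y)=y_{jj,\mu_j-1}$. Note that $\xi_{jj,\mu_j-1}$ is the projection $1_{V_j}$.

Let $\fg'$ be the annihilator of $S$. Then $\fg(\fo)=\cC(\fo)\oplus\fg'(\fo)$. The form $\omega(X,X')=\tr(e[X,X'])$ has radical $\cC$, both over $F$ and over the residue field, so it is unimodular on $\fg'(\fo)$. The spaces $\cC$, $S$ and $\fg'$ are graded, and are stable under left and right multiplication by $T$.

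\subsection{Lattices}
For $t\in T$, put
\[
L_t=t^{-1}\fg_-(\fo)+\fg_+(\fo)\,t .
\]
This lattice depends only on the valuations of the $t_j$.

\begin{lem}\label{lattices}
The lattice $L_t$ is stable under the adjoint for $b_t$, and $\tr(eL_t^2)\subset\fo$. Moreover,
\[
L_t=t^{-1}\cC(\fo)\oplus(L_t\cap\fg'),
\]
and $\omega$ is unimodular on $L_t\cap\fg'$.
\end{lem}

\begin{proof}
The map $\sigma(X)=t^{-1}X_-+X_+t$ carries $\fg(\fo)$ onto $L_t$. It satisfies $t^{-1}\sigma(X)^*t=\sigma(X^*)$ and preserves $\cC$ and $\fg'$. By \eqref{degrees}, it also preserves $\tr(eXX')$. It remains to check that $\sigma(\xi)=t^{-1}\xi$ for $\xi=\xi_{ij,a}$. The degree of $\xi$ is
\[
2a+2-\mu_i-\mu_j+\zeta_j-\zeta_i\le-|\mu_i-\mu_j|+\zeta_j-\zeta_i .
\]
This is $\le0$ if $i$ or $j$ lies in $\Gamma$. Otherwise $t^{-1}\xi=\xi=\xi t$.
\end{proof}

\section{A dimension identity}\label{sec4}

In this section, $\pi$ is any irreducible representation with wavefront partition $\lambda$. Fix $m\geq1$ with $1+\varpi^m\fg(\fo)\subset K_\pi$. We work at level $k=4m$.

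Fix elements $\beta_j\in F^\times$ of valuation $0$ or $1$, for $j\in\Gamma\setminus J$. For $R\subset J$, define $t_R\in T$ and $s\in T$ by the following entries.
\[
\begin{array}{c|ccc}
 & j\in R & j\in J\setminus R & j\in\Gamma\setminus J\\ \hline
t_R & \varpi & 1 & \beta_j\\
s & \varpi^m & \varpi^m & \beta_j
\end{array}
\]
Let $T_0=(\fo^\times)^J$ and $T_m=(1+\varpi^m\fo)^J$, viewed as subgroups of $T$. The group $T_0$ acts on
\[
W_R=\pi[\varpi^{2m}L_{t_R},e].
\]

\begin{prop}\label{identity}
We have $\displaystyle\sum_{R\subset J}(-1)^{|R|}\dim W_R^{T_0}=1$.
\end{prop}

We first record some inclusions, which also show that the pairs defining $W_R$ are admissible. Put
\[
\cM=\varpi^m\fg_-(\fo)+\varpi^{2m}\fg_+(\fo),\quad \cN=\varpi^m\cM,\quad \cL=\varpi^{2m}L_s,\quad H=1+\cL .
\]
The lattices $\varpi^{2m}L_{t_R}$ and $\cL$ lie between $\cN$ and $\cM$. By \eqref{degrees} and the fact that $\fg_-$ is an algebra,
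\begin{equation}\label{MN}
\cM^2\subset\cN,\qquad \tr(e\cM\cN)+\tr(e\cN\cM)\subset\varpi^{4m}\fo .
\end{equation}
We also have
\begin{equation}\label{LL}
\cL^2\subset\varpi^m\cL .
\end{equation}
Indeed, write $\cL_\pm=\cL\cap\fg_\pm$. Then $\cL_-\cL_-\subset\varpi^m\cL_-$, while $\cL_-\cL_+\subset\varpi^{4m}s^{-1}\fg(\fo)s$ and $\cL_+\cL\subset\varpi^{4m}\fg(\fo)$. The last two lattices lie in $\varpi^m\cL$.

Put $\cS_R=\varpi^{2m}S(\fo)t_R$ and $\cS_*=\varpi^{2m}S(\fo)s$. By Lemma \ref{lattices},
\[
\cS_R=S\cap(\varpi^{2m}L_{t_R})^\perp,\qquad \cS_*=S\cap\cL^\perp .
\]
A class in $\cS_\emptyset/\cS_*$ is given by its coordinates in the columns $j\in J$, which lie in $\varpi^{2m}\fo/\varpi^{3m}\fo$. For $y\in\cS_\emptyset$, the pair $(\cL,e+y)$ is admissible. The space $W(y)=\pi[\cL,e+y]$ depends only on $y$ modulo $\cS_*$.

\begin{lem}\label{exchange}
As representations of $T_0$, we have $W_R\cong\bigoplus_{y\in\cS_R/\cS_*}W(y)$.
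\end{lem}

\begin{proof}
Put $M_1=\varpi^{2m}L_{t_R}$ and $M_2=(M_1\cap\cC)\oplus(\cL\cap\fg')$. Then $\cN\subset M_2\subset\cL$. By \eqref{cocycle} and \eqref{MN}, the group $1+\cM$ preserves $U=\pi[\cN,e]$. For the same reason, the operators
\[
\rho(X)=\chi_e(1+X)^{-1}\pi(1+X)\qquad(X\in\cM)
\]
on $U$ depend only on $X$ modulo $\cN$, and they satisfy
\[
\rho(X)\rho(X')=\psi_F(\varpi^{-4m}\tr(eXX'))\,\rho(X+X').
\]
So $\rho$ restricts to a representation of $M_1$ and to a representation of $\cL$, and $W_R=U^{M_1}$.

Let $p_i$ be the average of $\rho$ over $M_i/\cN$. For $v\in U^{M_1}$ and $X\in M_2$, the group $M_1$ acts on $\rho(X)v$ through the character $\psi_F(\varpi^{-4m}\omega(\cdot,X))$. This character is trivial exactly when $X\in M_1$, by Lemma \ref{lattices} and the equality $M_1\cap\cC=M_2\cap\cC$. Thus $p_1p_2$ is the scalar $[M_2:M_1\cap M_2]^{-1}$ on $U^{M_1}$. By symmetry, $p_2p_1$ is a nonzero scalar on $U^{M_2}$. Hence $p_2:U^{M_1}\to U^{M_2}$ is a $T_0$-equivariant isomorphism.

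Finally, decompose $U^{M_2}$ under $\cL/M_2$. The characters of this group are indexed by $M_2^\perp/\cL^\perp=\cS_R/\cS_*$, and the eigenspace for $y$ is $W(y)$.
\end{proof}

\begin{lem}\label{hensel}
Let $y\in\cS_\emptyset$ and $J_0\subset J$. Suppose that for each $j\in J_0$, we have $z_j(y)\in\varpi^{3m}\fo$, and some $y_{ij,a}$ with $i<j$ has valuation $2m$. Then every element of $e+y+\cL^\perp$ is $H$-conjugate to an element $e+y'$ with $y'\in y+\cS_*$ and $z_j(y')=0$ for all $j\in J_0$.
\end{lem}

\begin{proof}
Changing $y$ modulo $\cS_*$, we may assume that $z_j(y)=0$ for $j\in J_0$. Put $Y_0=e+y$ and $\cD=\cL^\perp$. Let $\cD_0$ be the set of $d\in\cS_*$ with $z_j(d)=0$ for all $j\in J_0$. Admissibility gives $[\cL,Y_0]\subset\cD$. We claim that
\begin{equation}\label{onto}
\cD=[\cL,Y_0]+\cD_0 .
\end{equation}
Suppose that $X\in\cL$ pairs with the right-hand side into $\varpi^{4m+1}\fo$. By duality and Nakayama's lemma, it suffices to show that $X\in\varpi\cL$. Congruences of scalars below are modulo $\varpi^{4m+1}$.

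Pairing with $\cD_0$ shows that, modulo $\varpi\cL$, we may write $X=X'_-+X'_++\tau$. Here $X'_\pm\in\cL_\pm\cap\fg'$, and $\tau=\sum_j\tau_j1_{V_j}$ with $\tau_j\in\varpi^m\fo$ and $\tau_j=0$ for $j\notin J_0$. Pairing with $[\cL,Y_0]$ gives
\[
\omega(X,Z)+\tr(y[X,Z])\equiv0\qquad(Z\in\cL).
\]
Note that $\tr(y[\cL_+,\cL])\subset\varpi^{5m}\fo$. We now use the congruence three times.
\begin{itemize}
\item Taking $Z\in\cL_+$ and using \eqref{degrees}, we get $\omega(X'_-,\cL)\equiv0$. So $X'_-\in\varpi\cL$, by Lemma \ref{lattices}.
\item Taking $Z=\varpi^m\xi_{ij,a}$, with $j\in J_0$ and $i,a$ as in the hypothesis, we get $\varpi^m(\tau_j-\tau_i)y_{ij,a}\equiv0$. So $\tau_j-\tau_i\in\varpi^{m+1}\fo$. Induction on $j$ gives $\tau\in\varpi\cL$.
\item What remains is $\omega(X'_+,\cL)\equiv0$. So $X'_+\in\varpi\cL$.
\end{itemize}
This proves \eqref{onto}.

By \eqref{LL}, we have $\cL\cD+\cD\cL\subset\varpi^m\cD$. Hence, for $Y\in Y_0+\cD$, $h\geq0$ and $X\in\varpi^h\cL$,
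\[
(1+X)Y(1+X)^{-1}\in Y+[X,Y_0]+\varpi^{h+m}\cD .
\]
By \eqref{onto}, any element of $Y_0+\cD_0+\varpi^h\cD$ can therefore be conjugated into $Y_0+\cD_0+\varpi^{h+m}\cD$ by an element of $1+\varpi^h\cL$. Iterating and passing to the limit proves the lemma.
\end{proof}

Call $y\in\cS_\emptyset$ \emph{extremal} if each column $j\in J$ has a coordinate of valuation exactly $2m$. For $x\in F^J$, put
\[
y(x)=\sum_{j\in J}x_jE_{j^\circ j,\,\mu_j-1}.
\]

\begin{lem}\label{normal}
\begin{enumerate}
\item If all $x_j$ are nonzero, then $e+y(x)$ is nilpotent of type $\lambda$.
\item Let $y$ be extremal, with $z_j(y)\in\varpi^{3m}\fo$ for all $j\in J$. Then every element of $(e+y+\cL^\perp)\cap\cX_\lambda$ is $H$-conjugate to some $e+y(x)$ with $y(x)\in y+\cS_*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to treat one string, which we renumber as $[1,d]$. For $Y=e+y(x)$, we have $Y^{\mu_1}v_1=0$ and $Y^{\mu_j}v_j=x_jY^{\mu_j-1}v_1$ for $j\geq2$. The vectors
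\[
v_d,\qquad v_j-x_jx_d^{-1}v_d\quad(1<j<d),\qquad Yv_d-x_dv_1
\]
generate $V_1\oplus\dots\oplus V_d$ under $Y$. They are killed by $Y^{\mu_1+1}$, $Y^{\mu_j}$ and $Y^{\mu_d-1}$, respectively. These exponents add up to the dimension, so they form the Jordan type.

(2) Let $J_0$ be the set of $j\in J$ such that some $y_{ij,a}$ with $i<j$ has valuation $2m$. By Lemma \ref{hensel}, we may assume that the given element is $Y=e+y$ and that $z_j(y)=0$ for $j\in J_0$. We show that $y=y(x)$ for some $x$.

Let an indeterminate $u$ act on $V$ by $Y$. Then $V$ is the cokernel of the $r\times r$ matrix $P$ over $F[u]$ with entries
\[
P_{ij}=\delta_{ij}u^{\mu_j}-\sum_ay_{ij,a}u^a .
\]
Note that $\deg P_{ij}<\min(\mu_i,\mu_j)$ for $i\ne j$. Since $Y\in\cX_\lambda$, the theory of elementary divisors shows that every $h\times h$ minor of $P$ is divisible by $u^{\lambda_{r-h+1}+\dots+\lambda_r}$.

\textbf{Step 1: reduction to one string.}
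Suppose that $0\le k<r$ and that $k$, $k+1$ do not lie in the same string. Then $\sum_{j>k}\lambda_j=\sum_{j>k}\mu_j$; call this number $D$. The minor with rows and columns $>k$ is monic of degree $D$, so it equals $u^D$. If one of its rows or columns is replaced by one of index $\le k$, the new minor has degree $<D$, so it vanishes. By Cramer's rule, $P_{ij}=P_{ji}=0$ for $i\le k<j$.

Thus $P$ is block diagonal. The blocks are indexed by the strings and by the remaining single indices, and the latter blocks are $(u^{\mu_j})$. Renumber one string as $[1,d]$, and let $P^{(k)}$ be the upper left $k\times k$ part of its block. Multiplying minors by the determinants of the later blocks, we see that the following holds for $k=d$.
\begin{enumerate}
\item[$(\ast_k)$] $\det P^{(k)}=u^{\mu_1+\dots+\mu_k}$, and every $h\times h$ minor of $P^{(k)}$ is divisible by $u^{\mu_{k-h+1}+\dots+\mu_k-1}$.
\end{enumerate}

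\textbf{Step 2: the block is upper triangular.}
We argue by descending induction. Let $k\geq2$. Suppose that $(\ast_k)$ holds and that the rows $>k$ vanish to the left of the diagonal. All entries of $P^{(k)}$ are divisible by $u^{\mu_k-1}$. So for $i<k$ there are scalars $c_{ik}$, $c_{ki}$ with
\[
P_{ik}=-c_{ik}u^{\mu_k-1},\qquad P_{ki}=-c_{ki}u^{\mu_k-1},\qquad P_{kk}=u^{\mu_k-1}(u-z_k(y)).
\]
Since $y$ is extremal and $z_k(y)\in\varpi^{3m}\fo$, some $c_{ik}$ with $i<k$ has valuation $2m$. Hence $k\in J_0$ and $P_{kk}=u^{\mu_k}$.

For this $i$ and any $l<k$, the minor
\[
u^{\mu_k}P_{il}-c_{ik}c_{kl}u^{2\mu_k-2}
\]
is divisible by $u^{2\mu_k-1}$, and so is its first term. Thus $c_{kl}=0$, and row $k$ vanishes to the left of the diagonal. Now $(\ast_{k-1})$ follows from $(\ast_k)$ by multiplying minors by $P_{kk}$.

We conclude that the block is upper triangular, with $P_{jj}=u^{\mu_j}$ and $P_{ij}=-c_{ij}u^{\mu_j-1}$ for $i<j$. Each column $j\geq2$ contains a nonzero $c_{ij}$.

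\textbf{Step 3: only the first row survives.}
We show by induction on $l$ that $c_{jl}=0$ for $2\le j<l$. This implies that $c_{1l}\ne0$. Fix $2\le j<l$. By the induction hypothesis, the minor of $P^{(l)}$ with rows $1,j,\dots,l-1$ and columns $j,\dots,l$ equals
\[
\pm u^{\mu_j+\dots+\mu_l-2}\Bigl(c_{1l}u+\sum_{k=j}^{l-1}c_{1k}c_{kl}\Bigr).
\]
By $(\ast_l)$, the sum vanishes. As this holds for every $j$, we get $c_{1j}c_{jl}=0$, and so $c_{jl}=0$. Therefore $y=y(x)$ for some $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{identity}]
We have $\cS_R=\bigcap_{j\in R}\cS_{\{j\}}$ for nonempty $R$, and $y\in\cS_\emptyset$ is extremal exactly when it lies in no $\cS_{\{j\}}$. By Lemma \ref{exchange} and inclusion--exclusion, the alternating sum equals $\dim\mathcal W^{T_0}$, where $\mathcal W=\bigoplus W(y)$ is the sum over the extremal classes in $\cS_\emptyset/\cS_*$.

The subgroup $T_m\subset H$ acts on $W(y)$ by the character
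\[
t\mapsto\psi_F\Bigl(\varpi^{-4m}\sum_{j\in J}(t_j-1)z_j(y)\Bigr).
\]
So $\mathcal W^{T_m}$ is the sum over the extremal classes with $z_j(y)\in\varpi^{3m}\fo$ for all $j\in J$. By Lemmas \ref{normal}(2) and \ref{count}(1), only the classes of the $y(x)$ with $x\in(\varpi^{2m}\fo^\times)^J$ can contribute.

For $t\in T_0$, we have $ty(x)t^{-1}=y(t^{-1}x)$. Hence $T_0/T_m$ permutes these classes simply transitively, and two elements $y(x)$ in the same class are $T_m$-conjugate. By Lemma \ref{normal}, the set $(e+y(x)+\cL^\perp)\cap\cX_\lambda$ is thus a single $H$-orbit of elements of type $\lambda$. By Lemma \ref{count}(2), $\dim W(y(x))=1$. So $\mathcal W^{T_m}$ is the regular representation of $T_0/T_m$, and $\dim\mathcal W^{T_0}=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

In this section, $\pi$ is irreducible and self-dual, with wavefront partition $\lambda$.

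\subsection{Nonvanishing of leading coefficients}
We keep the notation of Section \ref{sec3}.

\begin{thm}\label{rational}
Let $\beta_j\in F^\times$ be given for $j\in\Gamma\setminus J$. Then there is $t\in T$ with $t_j=\beta_j$ for all $j\in\Gamma\setminus J$ and $c_{\cO_t}(\pi,b_t)\ne0$.
\end{thm}

\begin{proof}
Multiplying by squares, we may assume that each $\beta_j$ has valuation $0$ or $1$. Suppose that $c_{\cO_t}(\pi,b_t)=0$ for all such $t$. By Theorem \ref{main}(1), every orbit in $\fg_{b_t}$ with nonzero coefficient has type $\le\mu$. It is different from $\cO_t$, so its closure does not contain $e$.

Fix representatives $\tau$ for the finite group $T_0/T_0^2$. For $R\subset J$, write $A_R=A_{b_{t_R}}$. Then $\pi(\tau)^{-1}A_R=\pm A_{b_{\tau t_R}}$ and $L_{\tau t_R}=L_{t_R}$. By Lemma \ref{lattices}, we may apply Lemma \ref{vanish} with $l=2m$ to the finitely many forms $b_{\tau t_R}$. For large $m$, we obtain
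\[
\tr\bigl(\pi(\tau)^{-1}A_R\mid W_R\bigr)=0\qquad\text{for all $R$ and $\tau$.}
\]
For $\tau'\in T_0$, we have $A_R\pi(\tau')=\pi(\tau')^{-1}A_R$. So conjugation by $\pi(\tau')$ multiplies $\tau$ by a square, and the trace vanishes for all $\tau\in T_0$.

Averaging over $T_0$, we find that the involution $A_R$ has trace zero on $W_R^{T_0}$. Hence $\dim W_R^{T_0}$ is even for every $R$. This contradicts Proposition \ref{identity}.
\end{proof}

Together with Theorem \ref{main}(1), this proves Theorem \ref{main}(3). It also proves Theorem \ref{main}(2), since all symplectic forms on $V$ are isometric.

\subsection{The split form in odd dimension}
Let $N=2n+1$ and $\mu=\lambda_{+1}$. It remains to pass from some symmetric form to the split one. We identify $G\rtimes\theta$ with the space of non-degenerate bilinear forms on $V$. The functions $\Theta_{\pi,b}$ are then, up to sign, translates of a single twisted character $\Theta_{\wt\pi}$.

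For a self-dual $L$-parameter $\phi$, let $\wt I(\phi)$ be the standard module, extended to the twisted group so as to fix a Whittaker functional. We use the following result. Let $\phi_1$ be orthogonal of dimension $2n_1+1$ and determinant $\eta$, and let $\phi_2$ be symplectic of dimension $2n_2$. Then $\Theta_{\wt I(\phi_1\oplus\phi_2)}$ is the transfer of $S(\phi_1)\otimes S(\phi_2)$ from the elliptic twisted endoscopic datum $(\Sp_{2n_1}\times\SO_{2n_2+1},\eta)$, where $S(\phi_i)$ is the stable standard character attached to $\phi_i$. For tempered parameters, this is \cite[Theorem 2.2.1(a)]{Art13}. The general case follows because transfer commutes with parabolic induction.

\begin{lem}\label{product}
There are such a datum and stable virtual characters $S_1$ of $\Sp_{2n_1}(F)$ and $S_2$ of $\SO_{2n_2+1}(F)$ for which $\Theta_{\wt\pi}$ is the transfer of $S_1\otimes S_2$.
\end{lem}

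\begin{proof}
A \emph{line} is a set $\{\rho|\det|^k:k\in\mathbb Z\}$ with $\rho$ supercuspidal. The self-dual discrete series supported on a self-dual line have parameters $\varphi\otimes S_k$, with $\varphi$ fixed and $k$ of fixed parity. So these parameters are all orthogonal or all symplectic.

Write the supercuspidal support of $\pi$ as $\mathfrak c_1+\mathfrak c_2$, where $\mathfrak c_2$ is the part on the self-dual lines of symplectic type. By \cite[Section 8]{Zel80}, $\pi=\pi_1\times\pi_2$, where $\pi_i$ is irreducible and self-dual with support $\mathfrak c_i$. Every self-dual parameter with support $\mathfrak c_2$ is symplectic. Every self-dual parameter with support $\mathfrak c_1$ is orthogonal, with a determinant $\eta$ that depends only on $\mathfrak c_1$. By the Langlands classification,
\[
\Theta_{\wt\pi_i}=\sum_{\phi_i}a_i(\phi_i)\,\Theta_{\wt I(\phi_i)},
\]
where $\phi_i$ runs over the self-dual parameters with support $\mathfrak c_i$.

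The two supports lie on different lines. So for $\sigma_i$ of finite length with support $\mathfrak c_i$, the standard intertwining operator is a functorial isomorphism $\sigma_2\times\sigma_1\cong\sigma_1\times\sigma_2$. Consequently, twisted structures on $\sigma_1$ and $\sigma_2$ functorially define one on $\sigma_1\times\sigma_2$. Since induction is exact, the resulting twisted character is bilinear in the twisted characters of the factors.

We have $I(\phi_1)\times I(\phi_2)\cong I(\phi_1\oplus\phi_2)$. The product of the normalized twisted structures is a multiple $\kappa$ of the normalized one. The scalar $\kappa$ can be read off on the generic constituent, which occurs once. That constituent is the product of the generic constituents of the two factors, and these depend only on $\mathfrak c_1$ and $\mathfrak c_2$. So $\kappa$ is independent of $\phi_1$ and $\phi_2$. Therefore $\Theta_{\wt\pi}$ is a nonzero multiple of
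\[
\sum_{\phi_1,\phi_2}a_1(\phi_1)a_2(\phi_2)\,\Theta_{\wt I(\phi_1\oplus\phi_2)} .
\]
Up to a scalar, we may take $S_i=\sum_{\phi_i}a_i(\phi_i)S(\phi_i)$.
\end{proof}

Next, we make this identity explicit near a symmetric form $b$. Let $X\in\fg_b$ be regular semisimple, with characteristic polynomial $uQ(u)$. Write $Q(u)=\prod_iR_i(u^2)$ with the $R_i$ monic and irreducible. Let $F_i=F[u]/(R_i(u^2))$, with the involution $\bar u=-u$, and let $X_i$ be the class of $u$. Let $\sgn_i$ be the quadratic character of the fixed field of the involution that is attached to $F_i$; it is trivial if $F_i$ is not a field. We may identify $V$ with $F\oplus\bigoplus_iF_i$ so that $X$ acts by $(0,(X_i))$ and
\[
b(v,w)=\beta_0v_0w_0+\sum_i\tr_{F_i/F}(\beta_i\bar v_iw_i),\qquad \bar\beta_i=\beta_i .
\]

For small $X$, the bilinear form $b(\cdot,\exp(X)\cdot)$ has the parameters $x_0=\beta_0$ and $x_i=\beta_i\exp X_i$. Put $y_i=x_i/\bar x_i=\exp(2X_i)$. The matching stable classes of the endoscopic group are indexed by the factorizations $Q=Q_1Q_2$, where $Q_k$ is monic and even of degree $2n_k$. Let $P$ and $P_2$ be the monic polynomials whose roots are the $\exp(2\alpha)$, for $\alpha$ a root of $Q$ and of $Q_2$, respectively. By \cite[Proposition 1.10]{Wal10}, the transfer factor without its discriminant term is a constant times
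\[
\eta\bigl(x_0P(1)P_2(-1)\bigr)\prod_{i:\,R_i(u^2)\mid Q_2}\sgn_i\bigl(x_0x_i^{-1}P'(y_i)P(1)\,y_i^{1-n}(y_i-1)\bigr).
\]
For small $X$, the first factor equals $\eta(\beta_0Q(0))=\eta(\det b)$, and the argument of $\sgn_i$ may be replaced by
\[
C_i=\beta_0\beta_i^{-1}Q(0)X_iQ'(X_i).
\]
Note that $\sgn_i(C_i)$ is unchanged when $X$ is multiplied by a square.

For a nilpotent orbit $\cO$ in a reductive Lie algebra $\fh$, put $d(\cO)=\dim\fh-\operatorname{rank}\fh-\dim\cO$. Let $D$ be the Weyl discriminant. The function $|D|^{1/2}\widehat\Omega_\cO$ is locally bounded, is locally constant on the regular set, and is multiplied by $|t|^{d(\cO)}$ under $X\mapsto t^2X$. The functions $\widehat\Omega_\cO$ are linearly independent (\cite{HC99}).

Let $F_{b,d}$ be the sum of the terms with $d(\cO)=d$ in \eqref{expansion}, multiplied by $|D|^{1/2}$. Define $f_{k,d}$ in the same way from the local expansion of $Y\mapsto S_k(\exp 2Y)$. By stability and homogeneity, $f_{k,d}$ is a function of the separable even polynomial $Q_k$ whose roots are the nonzero eigenvalues of $Y$.

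By the Weyl integration formula, Lemma \ref{product} is an identity between functions. We evaluate it at $t^2X$ for small $t$ and compare powers of $|t|$. This gives, with a constant $c_b\ne0$,
\begin{equation}\label{transfer}
F_{b,d}(X)=c_b\sum_{d'+d''=d}\ \sum_{Q=Q_1Q_2}f_{1,d'}(Q_1)f_{2,d''}(Q_2)\prod_{i:\,R_i(u^2)\mid Q_2}\sgn_i(C_i).
\end{equation}

\begin{lem}\label{domain}
Suppose that $f=f_{1,d'}$ and $g=f_{2,d''}$ are both nonzero. Then
\[
(f*g)(Q)=\sum_{Q=Q_1Q_2}f(Q_1)g(Q_2)
\]
is nonzero for some separable even $Q$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the set of monic irreducible polynomials of degree $\le n$ with nonzero constant term. It is an open subset of $F\sqcup\dots\sqcup F^n$, and we give it the Haar measure. For $\varphi\in C_c^\infty(\mathcal E)$, put
\[
\Psi_f(\varphi)=\sum_{k\geq0}\frac1{k!}\int_{\mathcal E^k}f\bigl(R_1(u^2)\cdots R_k(u^2)\bigr)\prod_{i=1}^k\varphi(R_i)\,dR_i ,
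\]
where $f$ is extended by zero to polynomials of other degrees. The diagonals have measure zero and the integrands are bounded. So $\Psi_f$ is a polynomial function of $\varphi$, and $\Psi_{f*g}=\Psi_f\Psi_g$.

Suppose that $f(R_1(u^2)\cdots R_k(u^2))\ne0$. Take $\varphi=\sum_is_i1_{U_i}$, where the $U_i$ are small disjoint neighborhoods of the $R_i$. Then the coefficient of $s_1\cdots s_k$ in $\Psi_f(\varphi)$ is nonzero. Thus $\Psi_f\neq0$, and likewise $\Psi_g\neq0$. Polynomial functions on a complex vector space form an integral domain, so $\Psi_{f*g}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $d(\mu)$ be the value of $d(\cO)$ for orbits of type $\mu$ in $\mathfrak{so}_{2n+1}$. By Theorem \ref{main}(3), $F_{b,d(\mu)}\ne0$ for some symmetric $b$. By \eqref{transfer}, there is a least $d_k$ with $f_{k,d_k}\ne0$, for $k=1,2$, and
\[
d_1+d_2\le d(\mu).
\]
By Lemma \ref{domain}, we can choose $Q$ with $(f_{1,d_1}*f_{2,d_2})(Q)\ne0$.

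Following the idea of \cite{Kot99}, we now choose a point at which all the signs in \eqref{transfer} are trivial. Put $\wt Q=uQ$. Take $V=F[u]/(\wt Q)$, let $X$ be multiplication by $u$, and let
\[
b(v,w)=\tr_{V/F}\bigl(\bar vw/\wt Q'(u)\bigr).
\]
Since $\wt Q'$ is even, $b$ is symmetric and $X\in\fg_b$. By Euler's formula, $\tr_{V/F}(u^k/\wt Q'(u))=0$ for $0\le k<2n$. So $1,u,\dots,u^{n-1}$ span a totally isotropic subspace, and $b$ is split.

Here $\beta_0=Q(0)^{-1}$ and $\beta_i=(X_iQ'(X_i))^{-1}$. Hence $C_i=\beta_i^{-2}$ and $\sgn_i(C_i)=1$ for all $i$. By \eqref{transfer},
\[
F_{b,d_1+d_2}(X)=c_b\,(f_{1,d_1}*f_{2,d_2})(Q)\ne0 .
\]
So some orbit $\cO\subset\fg_b$ with $c_\cO(\pi,b)\ne0$ has $d(\cO)\le d(\mu)$. By Theorem \ref{main}(1), its type is $\le\mu$, and therefore equal to $\mu$. All split symmetric forms of dimension $2n+1$ are similar, so the proof is complete.
\end{proof}

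\end{document}
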